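\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\mathbb P}\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}\newcommand{\bE}{\mathbf E}
\newcommand{\TT}{\mathcal T}\newcommand{\CC}{\mathcal C}
\newcommand{\RR}{\mathcal R}\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}\newcommand{\EE}{\mathcal E}
\newcommand{\dd}{\mathfrak d}\newcommand{\one}{\mathbf 1}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathrm{TV}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\title[Random Walk on Small-World Networks]
{Random Walk on Small-World Networks: Cutoff and Limit Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

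\begin{document}

\begin{abstract}
We study the mixing of random walk on the small-world network, in which
each pair $x,y$ of vertices of the torus $\Z_n^d$ receives an extra edge with
probability proportional to $\|x-y\|^{-r}$ and the mean degree is bounded.
For $d\ge3$ and $r<d$ we prove cutoff at time $(d/h)\log n$, where the
entropy $h$ does not depend on $r$. This establishes a conjecture of Baran,
Hermon, \v Sarkovi\'c, Sly and Sousi. At the critical exponent $r=d$, where
only the order of the mixing time was known, we find the limit profile. The
distance to equilibrium stays near $1$ until time $(d/h)\log n$, drops
abruptly, and then follows that of an explicit L\'evy process on the
continuous torus. From a fixed starting vertex both results hold in every
dimension. The proof combines the long edge coupling of Crawford and Sly
with two entropy arguments, and needs no spectral gap estimate.
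\end{abstract}
\maketitle

\section{Introduction}

The mixing of random walks on sparse random graphs has been studied
intensively over the last two decades. For models without geometry a common
picture has emerged: the distance to equilibrium falls from $1$ to $0$ at
the moment when the entropy of the walk reaches the logarithm of the volume.
We mention the work of Lubetzky and Sly \cite{LS} on random regular graphs,
Berestycki, Lubetzky, Peres and Sly \cite{BLPS} on graphs with given
degrees, Bordenave, Caputo and Salez \cite{BCS} on sparse Markov chains,
Hermon, Sly and Sousi \cite{HSS} on graphs with an added random matching,
and Sly and Yang \cite{SY} on preferential attachment.

This paper concerns a model in which the random edges feel the geometry.
It is the undirected version, due to Dyer, Galanis, Goldberg, Jerrum and
Vigoda \cite{DGGJV}, of Kleinberg's small world \cite{Kl}. Fix $d\ge1$,
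$r\in[0,d]$, $\lambda>0$ and a norm $\|\cdot\|$ on $\R^d$, and use the same
symbol for the induced distance on a torus. The graph $G$ consists of the
nearest neighbor torus $V=(\Z/n\Z)^d$ together with \emph{added} edges,
present independently between non-adjacent $x\ne y$ with probability
\[
p(x-y)=\beta_n\|x-y\|^{-r},\qquad\text{where }\ \sum_z p(z)\to\lambda .
\]
(Nothing below changes if lattice neighbors may also receive a parallel
added edge.) The walk holds with probability $\theta\in[0,1)$ and otherwise
crosses a uniformly chosen edge, so both the simple and the lazy walk are
included. With $P$ its transition matrix and $\pi\propto\deg$ its
stationary law, put
\[
\dd_x(t)=\tv{P^t(x,\cdot)-\pi},\qquad
\tmix(\epsilon)=\min\{t:\max_x\dd_x(t)\le\epsilon\}.
\]

For $d=1$, $r=0$ this is the Newman--Watts model, whose mixing time has
order $\log^2n$ \cite{ABL}. For $d=2$ it was shown in \cite{DGGJV} that the
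mixing time is $\Theta(\log n)$ when $r<2$ and $O(\log^4n)$ when $r=2$, and
that it is polynomial when $r>2$. The closest work to ours is the recent
paper of Baran, Hermon, \v Sarkovi\'c, Sly and Sousi \cite{BHSSS}. For
$r=d\ge3$ they proved that the mixing time has order $\log n$ and that
there is no cutoff. They conjectured that for $0\le r<d$ and $d\ge3$ there
is cutoff at a logarithmic time.

For $r>d$ the model is long range percolation. There Crawford and Sly
\cite{CS} obtained a stable scaling limit for the walk when $r<d+1$; see
\cite{BT} for an extension. Their idea is to reveal the graph along the
path. The far end of a long edge is then new territory, only the long edges
crossed an odd number of times move the walk, and an ergodic theorem gives
the rate at which these occur. We show that this idea, supplemented by
entropy, determines the mixing profile for all $r\le d$.

The answer is expressed through the following random graph $\TT$. Start
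with $\Z^d$ rooted at the origin. Attach to each vertex an independent
Poisson$(\lambda)$ number of added edges, each leading to the origin of a
new copy of $\Z^d$, and repeat this in every new copy. Let $h\in(0,\infty)$
be the asymptotic entropy of the walk on $\TT$ (see Section~\ref{S:not}).
Let $\RR,\RR'$ be independent copies of the effective resistance from the
root of $\TT$ to infinity, and set
\[
\kappa=\frac{(1-\theta)\lambda}{2d+\lambda}\,\E\frac1{1+\RR+\RR'} .
\]
Neither $h$ nor $\kappa$ depends on $r$ or on the norm. When $r=d$, let $Y$
be the pure jump L\'evy process on $\R^d/\Z^d$, started at $0$, with jump
measure
\[
\nu(du)=\frac{\kappa}{\omega}\,\frac{du}{\|u\|^{d}},\qquad
\omega=d\cdot\mathrm{vol}\{u\in\R^d:\|u\|\le1\},
\]
and let $f_\tau$ be the density of $Y_\tau$. When $r<d$, put
$f_\tau\equiv1$. In both cases define
\[
\psi(\tau)=\frac12\int|f_\tau-1|,\qquad
\Psi(\tau)=\begin{cases}1,&\tau<d/h,\\ \psi(\tau),&\tau>d/h.\end{cases}
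\]
For $r=d$ the function $\psi$ is a decreasing homeomorphism from
$(0,\infty)$ onto $(0,1)$. All limits below are in probability as
$n\to\infty$.

\begin{maintheorem}\label{T:crit}
Let $d\ge3$ and $r=d$. For every positive $\tau\ne d/h$,
\[
\max_{x\in V}\dd_x(\lfloor\tau\log n\rfloor)\to\Psi(\tau).
\]
Consequently $\tmix(\epsilon)/\log n\to\max\{d/h,\psi^{-1}(\epsilon)\}$ for
every $\epsilon\in(0,1)$.
\end{maintheorem}

Thus a fraction $1-\psi(d/h)\in(0,1)$ of the distance is lost at the
entropic time, and the rest decays continuously. Profiles with a jump have
appeared before for walks on dynamic graphs \cite{AGHH} and for walks with
teleportation \cite{CQ}. Our second result is the conjecture of
\cite{BHSSS}.

\begin{maintheorem}\label{T:cut}
Let $d\ge3$ and $0\le r<d$. Then $\tmix(\epsilon)/\log n\to d/h$ for every
$\epsilon\in(0,1)$. In particular the walk has cutoff.
\end{maintheorem}

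Both are deduced from a result for a fixed starting vertex, which includes
a local limit theorem and holds in all dimensions. Let $F(z)$ be the
integral of $f_\tau$ over the cube $(z+[0,1)^d)/n$.

\begin{maintheorem}\label{T:typ}
Let $d\ge1$, $0\le r\le d$ and $t=\lfloor\tau\log n\rfloor$ with
$0<\tau\ne d/h$. Then $\dd_0(t)\to\Psi(\tau)$. Moreover, if $\tau>d/h$,
\begin{equation}\label{e:llt}
\sum_{y\in V}\Big|P^t(0,y)-\frac{\deg(y)}{2d+\lambda}F(y)\Big|\to0 .
\end{equation}
\end{maintheorem}

We do not determine the width of the window around $(d/h)\log n$. Nor do we
treat the worst starting vertex when $d\le2$, where regions free of added
edges delay the walk at leading order.

Section~\ref{S:not} sets up notation and Section~\ref{S:out} describes the
argument. Section~\ref{S:apriori} collects a priori estimates. The coupling
is built in Section~\ref{S:coup} and yields the L\'evy process in
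Section~\ref{S:lim}. Section~\ref{S:ent} contains the entropy arguments,
and Theorem~\ref{T:typ} follows in Section~\ref{S:typ}. The a priori
estimates are proved in Sections~\ref{S:erg} and~\ref{S:rare}, and
Theorems~\ref{T:crit} and~\ref{T:cut} in Section~\ref{S:worst}.

\section{Notation and Basic Objects}\label{S:not}

Write $N=n^d$, $D=\E\deg(0)\to2d+\lambda$, and $\Delta$ for the maximal
degree. Constants $C,c>0$ never depend on $n$. The law of the walk from $x$
in a given graph is $P_x$, and $\sigma_A$ is the hitting time of $A$. By
reversibility,
\begin{equation}\label{e:hit}
\sum_vP_x(\sigma_v\le s)\le s+1,\qquad\sum_xP_x(\sigma_v\le s)\le(s+1)\Delta .
\end{equation}
We use standard facts on electrical networks from \cite[Chapter 2]{LP}.

\subsection{Measures}
Under $\pr$, the vertex $X_0$ is uniform and independent of $G$, and
$(X_i)_{i\ge0}$, $(X_{-i})_{i\ge0}$ are independent walks from $X_0$. Let
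$\bP$ have density $\deg(X_0)/D$ with respect to $\pr$. Under $\bP$, given
$G$, the path is stationary and reversible. The degree is at least $2d$ and
has bounded moments, and $\pr(\Delta>\log n)$ decays faster than any power
of $n$. Hence
\begin{equation}\label{e:meas}
c\,\pr(A)\le\bP(A)\le C\pr(A)^{1/2},\qquad
\bP(A)\le\pr(A)\log n+O(N^{-2}).
\end{equation}
Define $\bP_\TT$ in the same way on $\TT$, with $X_0$ the root, and put
\[
H(t)=\bE[-\log P^t(X_0,X_t)],\qquad H_\TT(t)=\bE_\TT[-\log P^t(X_0,X_t)].
\]
By stationarity and the Markov property, for $R\le t$,
\begin{equation}\label{e:MI}
H(t)-H(t-R)=I(X_R;X_t\mid X_0,G),
\end{equation}
where $I$ is mutual information. Taking $R=1$, the data processing
inequality shows that $H$ is concave. So is $H_\TT$, and we define
$h=\lim H_\TT(t)/t=\inf H_\TT(t)/t$. We also record that
\begin{equation}\label{e:logmom}
\bE\big[(\log P^T(X_0,X_T))^2\big]\le CT^2,
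\end{equation}
since each step of the path has probability at least $c/\deg(X_i)$.

\subsection{Long edges and boxes}
For $r=d$ we have $\beta_n\sim\lambda/(\omega\log n)$, and for $r<d$ we
have $\beta_n\asymp n^{r-d}$. Given $\delta\in(0,1)$, call an edge
\emph{long} if its length is at least $L=n^{1-\delta}$. Then
\begin{equation}\label{e:p}
p(z)\le C\min\Big\{\frac1{\|z\|^{d}},\frac1{\log n}\Big\},\qquad
\sum_{\|z\|\ge L}p(z)\to\lambda\delta_*,
\end{equation}
where $\delta_*=\delta$ if $r=d$ and $\delta_*=1$ if $r<d$. Accordingly, we
mark each added edge of $\TT$ as long independently with probability
$\delta_*$.

Fix a product partition of $V$ into \emph{boxes} $B$ with sides in
$[n^{3/4},2n^{3/4}]$. Let $J$ be the probability measure proportional to
$p(z)\one\{\|z\|\ge n^{7/8}\}$. Its normalizing constant is at least
$\lambda/9$ for large $n$, and
\begin{equation}\label{e:J}
\max J\le Cn^{-7d/8},\qquad
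\max_{\|w\|\le Cn^{3/4}}\tv{J(\cdot-w)-J}\to0 .
\end{equation}

\subsection{The L\'evy process}
Let $r=d$. The jumps of $Y$ are summable, as $\int\|u\|\nu(du)<\infty$.
Since $\nu$ is infinite and absolutely continuous, $Y_\tau$ has a density.
Hence $\psi<1$, and $\psi$ is continuous because translations act
continuously on $L^1$. The Fourier coefficients of $f_\tau$ do not vanish,
so $\psi>0$. Since $\nu\ge c\,du$, we have
$\psi(\tau+s)\le e^{-cs}\psi(\tau)$. Finally $\psi(0+)=1$, as $Y_\tau\to0$
when $\tau\to0$. This proves the assertion about $\psi$ made above.

\section{Outline of the Proof}\label{S:out}

There are two obstacles to equilibrium. The walk must spread over enough
vertices, which takes time $(d/h)\log n$. It must also forget its
macroscopic position, which at $r=d$ takes a comparable time because only
one added edge in about $\log n$ has length of order $n$.

Following \cite{CS}, we treat the far side of each long edge as an
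independent environment. The long edges crossed an odd number of times form
the \emph{route} of the walk. Their number obeys a law of large numbers and
their displacements are i.i.d., which produces the process $Y$ for the
annealed walk.

The main task is to pass to the quenched law at the resolution of single
vertices. The usual last step in a proof of cutoff uses a spectral gap,
and at $r=d$ the gap is too small for this. We argue differently. Our
coupling fails with probability about $L^{-d}$, which is small enough to
survive conditioning on the endpoint of the walk. So before the entropic
time the endpoint determines the route, and $H$ grows at the full rate $h$.
By concavity the increments of $H$ vanish after the entropic time. Two ends
of a typical edge then have almost the same heat kernel. We show that this
remains true when the edge is deleted, and after deletion its ends are just
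two independent points. The heat kernel is therefore nearly constant on
boxes, and box averages are concentrated around their annealed values.

For the worst starting vertex we show that the vertices violating
Theorem~\ref{T:typ} can detain the walk only in connected sets of size
$O(\log n)$. When $d\ge3$ such sets are left in time $o(\log n)$.

\section{A priori Estimates}\label{S:apriori}

The first three lemmas are proved in Section~\ref{S:erg} and the others in
Section~\ref{S:rare}. Fix $\delta\in(0,1)$. A \emph{local function} is a
function of the ball of some fixed radius $R$ about $X_0$, with its long
edges marked, and of $(X_i)_{|i|\le R}$, invariant under isomorphism.

\begin{lemma}[Local Limit]\label{l:loc}
The $\bP$-law of such a ball and path converges in total variation to its
$\bP_\TT$-law. Under $\bP_\TT$ the walk is stationary, reversible and
ergodic.
\end{lemma}

\begin{lemma}[Ergodic Averages]\label{l:erg}
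Let $\Phi$ be a local function with $\sup_n\bE\Phi^2<\infty$, and let
$\Phi_i$ be its shift by time $i$. If $t=t_n\to\infty$ then
$t^{-1}\sum_{i<t}\Phi_i\to\bE_\TT\Phi$ in $L^1(\bP)$.
\end{lemma}

Step $i$ of the walk means the step from $X_i$ to $X_{i+1}$.

\begin{lemma}[The Constants]\label{l:const}
The graph $\TT$ is a.s.\ transient and $0<h<\infty$. With
$\bP_\TT$-probability $\kappa$, step $0$ is the first crossing of an added
edge which the two-sided path crosses an odd number of times. With some
probability $\kappa_1>0$ it is the only crossing of an added edge.
\end{lemma}

\begin{lemma}[Late Returns are Unlikely]\label{l:ret}
\[
\lim_{R\to\infty}\limsup_{n\to\infty}
\bP\big(X_i=X_0\text{ for some }R\le i\le\log^2n\big)=0 .
\]
\end{lemma}

\begin{lemma}[Box Averages Concentrate]\label{l:conc}
Let $B$ be a box and $s\le\log^2n$. Suppose that for every $G$ and every
possible added edge $e$, viewed as a pair of vertices,
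\[
|\Phi(G\cup e)-\Phi(G\setminus e)|\le
C\Delta\Big(\frac1{|B|}\sum_{x\in B}P_x(\sigma_e\le s)+\frac1N\Big).
\]
Then $\operatorname{Var}\Phi\le(\log n)^Cn^{-3d/4}$.
\end{lemma}

\begin{lemma}[Small Connected Sets are Left Quickly]\label{l:exit}
Let $d\ge3$ and $A<\infty$. With probability tending to one, every
connected set $W$ with $|W|\le A\log n$ satisfies
$\max_{x}E_x\sigma_{W^c}\le C\log n/\log\log n$.
\end{lemma}

\section{Main Coupling}\label{S:coup}

\subsection{The cover}
Let $a(z)=-\log(1-p(z))\one\{\|z\|\ge L\}$ and
$\rho=\sum_za(z)\to\lambda\delta_*$. A \emph{sheet} is a copy of $\Z^d$ in
which pairs at distance less than $L$ receive added edges independently,
with the probabilities $p$. The \emph{cover} $\CC$ is built from a root
sheet by attaching to each vertex a Poisson$(\rho)$ number of long edges,
each leading to the origin of a new independent sheet, and so on. It
resembles the quasi-tree of \cite{HSS}. The \emph{level} of a vertex is the
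number of long edges separating it from the root.

Give the long edges i.i.d.\ \emph{labels} with law $a/\rho$. The projection
$\varphi:\CC\to V$ sends the root to $X_0$, commutes with translations
inside each sheet, and adds the label on passing from a parent sheet to a
child. Let $\tilde X$ be the walk on $\CC$ from the root. The labels are
independent of $X_0$, $\tilde X$ and the unlabeled cover.

\subsection{The construction}
A vertex is \emph{opened} when $\tilde X$ first visits it, and all its
edges and their labels are then revealed. A vertex is \emph{discovered} if
it is opened or adjacent to an opened vertex.

\begin{proposition}\label{p:coup}
Let $1\le t\le\log^2n$. The pair $(G,X)$ under $\pr$ can be coupled with
$(\CC,\tilde X)$ so that the following holds outside an event of
probability $Ct^2L^{-d}$. The map $\varphi$ is injective on the vertices
discovered by time $t$, it maps the edges at each opened vertex bijectively
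onto the edges at its image, preserving which are long, and
$X_i=\varphi(\tilde X_i)$ for $0\le i\le t$.
\end{proposition}

\begin{proof}
We build $G$ from $\CC$ for as long as $\varphi$ is injective on the
discovered set. Suppose that $\tilde v$ is being opened and
$v=\varphi(\tilde v)$. For each $w$ which is not the image of an opened
vertex, declare $\{v,w\}$ an added edge if a newly revealed non-lattice edge
at $\tilde v$ ends at a preimage of $w$.

These are exactly the pairs at $v$ not decided before. Given the past, they
are declared independently with probabilities $p(w-v)$. Indeed, if
$\|w-v\|<L$ the relevant pair in the sheet of $\tilde v$ is unrevealed,
because its other end has not been opened. If $\|w-v\|\ge L$ the number of
new edges with label $w-v$ is Poisson with mean $a(w-v)$.

While injectivity holds, every added edge at $\tilde v$ was declared when
the first of its ends was opened, and every declared edge at $v$ comes from
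an edge at $\tilde v$. So the edges correspond and we may let
$X=\varphi(\tilde X)$. At time $t$, or when injectivity fails, complete $G$
and $X$ with independent randomness.

It remains to bound the failure probability. Two discovered vertices in the
same sheet are within distance $CtL=o(n)$, so their images differ. For two
vertices in different sheets, the difference of the images is, up to sign,
one label plus terms independent of that label. It vanishes with
probability at most $\max a/\rho\le CL^{-d}$, conditionally on $\tilde X$
and the unlabeled cover. The number of vertices discovered at each opening
has bounded conditional second moment. So the expected number of discovered
pairs is at most $Ct^2$, and a union bound finishes the proof.
\end{proof}

By Cauchy--Schwarz the coupling still succeeds with probability $1-o(1)$
when both sides are biased by the degree of the starting vertex. This bias
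does not affect the labels. Since no cycle of $\CC$ contains a long edge,
the last bound of \eqref{e:meas} gives the following.

\begin{corollary}[No Cycles Through Long Edges]\label{c:cyc}
For $t\le\log^2n$, the $\bP$-probability that the edges crossed in $[0,t]$
contain a cycle through a long edge is at most $(\log n)^CL^{-d}$.
\end{corollary}

\section{Limiting Processes}\label{S:lim}

From now on $t=\lfloor\tau\log n\rfloor$ with $\tau>0$ fixed. The
\emph{route} of $(X_i)_{0\le i\le t}$ is the list of long edges it crosses
an odd number of times, in order of first crossing. Let $K_t$ be its length.

\begin{lemma}\label{l:route}
Under $\bP$ we have $K_t/t\to\delta_*\kappa$. Moreover, for every
$\epsilon>0$ there is an $R$ such that for large $n$, with probability at
least $1-\epsilon$, one of the steps $0,\dots,R-1$ crosses a long edge that
is crossed at no other time in $[-t,t]$.
\end{lemma}

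\begin{proof}
$K_t$ counts the steps $i$ that are the first crossing in $[0,t]$ of a long
edge crossed an odd number of times in $[0,t]$. Let $\Phi_i^T$ be the same
indicator with $[0,t]$ replaced by $[i-T,i+T]$. For $T\le i\le t-T$ the two
indicators agree unless $X_j=X_i$ for some $j\in[0,t]$ with $|j-i|\ge T$.
By Lemma~\ref{l:ret} and reversibility this is unlikely for large $T$.
Apply Lemma~\ref{l:erg} to $\Phi^T$, and note that
$\bE_\TT\Phi^T\to\delta_*\kappa$ as $T\to\infty$ by Lemma~\ref{l:const}.

On $\TT$, a step is the only crossing of a long edge with probability
$\delta_*\kappa_1>0$. By ergodicity we may choose $R$ so that one of the
first $R$ steps is of this kind with probability at least $1-\epsilon/3$.
By Lemma~\ref{l:ret} we may then choose $T$ so that, except with
probability $\epsilon/3$, none of $X_0,\dots,X_R$ is visited at a time in
$[-t,t]\setminus[-T,T]$. Lemma~\ref{l:loc} on the window $[-T-1,T+1]$
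completes the proof.
\end{proof}

For boxes $B,B'$ let $q(B,B')=N^{-1}\sum_{x\in B,\,y\in B'}F(y-x)$.

\begin{proposition}[The Annealed Law]\label{p:ann}
\[
\sum_{B,B'}\big|\bP(X_0\in B,X_t\in B')-q(B,B')\big|\to0 .
\]
\end{proposition}

\begin{proof}
Take $\delta=1/2$. When the coupling succeeds,
$X_t=X_0+S+O(tn^{1/2})$, where $S$ is the sum of the labels between the
root and $\tilde X_t$, and the level of $\tilde X_t$ is $K_t$. Given the
level, these labels are i.i.d.\ and independent of $X_0$. The point $X_0+S$
is uniform, so the error term changes its box with probability $o(1)$. By
Lemma~\ref{l:route} it suffices to show that a sum $S_k$ of
$k\sim\delta_*\kappa\tau\log n$ labels has law within $o(1)$ of $F$ in total
variation.

If $r<d$, the law of a label is at least $c/N$ off a set of $o(N)$ points.
The distance of $S_k$ from uniform is thus at most $(1-c)^j+o(1)$ for every
fixed $j$, as required.

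If $r=d$, then uniformly in $\|z\|\ge L$,
\[
k\,a(z)/\rho=(1+o(1))\,\tau\kappa\omega^{-1}\|z\|^{-d}.
\]
So the labels of length at least $\epsilon n$, divided by $n$, converge to
a Poisson process of intensity $\tau\nu$ on $\{\|u\|\ge\epsilon\}$. The
other labels have total expected length at most $C\epsilon n$. Therefore
$S_k/n$ converges weakly to $Y_\tau$.

Since $\nu$ is infinite, for small $\epsilon$ it is likely that some label
has length at least $\epsilon n$. Condition on which labels do, and on the
values of all labels except the first such. A shift by $w$ changes the law
of the remaining label by at most $C_\epsilon\|w\|/n+o(1)$. Hence the laws
of $S_k$ are asymptotically invariant, in total variation, under shifts
with $\|w\|/n$ small. So is $F$, as $f_\tau\in L^1$. Both laws are thus
close to their averages over cubes of side $\epsilon'n$ for small
$\epsilon'$, and weak convergence matches the masses of these cubes.
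\end{proof}

\section{Entropy}\label{S:ent}

\subsection{Growth up to the entropic time}

\begin{lemma}\label{l:up}
For every $\epsilon>0$,
$\bP\big(P^t(X_0,X_t)<e^{-(h+\epsilon)t}\big)\to0$.
\end{lemma}

\begin{proof}
Choose $T$ with $H_\TT(T)<(h+\epsilon)T$. Cut the path into blocks of length
$T$, apply the Chapman--Kolmogorov inequality, and average over the $T$
possible offsets. This gives
\[
-\log P^t(X_0,X_t)\le\frac1T\sum_{i=0}^{t-T}-\log P^T(X_i,X_{i+T})+Z,
\]
where $Z$ is the sum of $-\log P(X_i,X_{i+1})$ over the first and last $T$
steps. As $\bE Z$ is bounded, Lemma~\ref{l:erg} and \eqref{e:logmom} give
the claim.
\end{proof}

\begin{proposition}\label{p:low}
If $\tau<d/h$ then $\liminf H(t)/t\ge h$.
\end{proposition}

\begin{proof}
Choose $\delta,\epsilon_0>0$ with $(h+\epsilon_0)\tau<d(1-\delta)$. Let $X'$
be a copy of $(X_i)_{0\le i\le t}$ which is conditionally independent of
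$X$ given $(G,X_0,X_t)$.

We first show that $X$ and $X'$ have the same route with probability
$1-o(1)$. Their joint law has density $\one\{X_t=X'_t\}/P^t(X_0,X_t)$ with
respect to the law of two independent walks from $X_0$. Under the latter
law, the reversal of $X$ followed by $X'$ is a stationary path of length
$2t$. By Lemma~\ref{l:up} and Corollary~\ref{c:cyc}, the union of the two
traces has a cycle through a long edge with probability at most
\[
o(1)+e^{(h+\epsilon_0)t}(\log n)^CL^{-d}=o(1).
\]
If there is no such cycle, every long edge of the union is a cut edge. Both
routes then list the long edges separating $X_0$ from $X_t$, in the order in
which they must be passed.

Fix $\epsilon>0$ and take $R$ from Lemma~\ref{l:route}. By
Lemma~\ref{l:loc} there is an $M$ such that the ball of radius $2R$ about
$X_0$ has at most $M$ vertices with probability at least $1-\epsilon$. Now
fix an integer $T$. Consider the balls of radius $R$ about the endpoints of
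the first $T+R$ edges in the route of $X'$, and let $\Lambda$ be the union
of those with at most $M$ vertices. Then $\Lambda$ is a function of
$(G,X')$ and $|\Lambda|\le2(T+R)M$.

By stationarity, with probability at least $1-\epsilon$ the route of $X$
contains an edge crossed during $[T,T+R]$ and at no other time. This edge is
among the first $T+R$ of the route and has an endpoint within distance $R$
of $X_T$. Hence $X_T\in\Lambda$ with probability at least $1-3\epsilon$ for
large $n$.

Conditional entropy is at most the cross entropy with respect to any guess.
We guess with the equal mixture of $P^T(X_0,\cdot)$ and the uniform law on
$\Lambda$. By conditional independence, \eqref{e:logmom} and
Cauchy--Schwarz,
\[
H(X_T\mid G,X_0,X_t)=H(X_T\mid G,X')\le\log\big(4(T+R)M\big)+CT\sqrt\epsilon,
\]
where $C$ depends on neither $T$ nor $\epsilon$. By concavity and
\eqref{e:MI},
\[
\frac{H(t)}t\ge\frac{H(t)-H(t-T)}T=\frac{H(T)-H(X_T\mid G,X_0,X_t)}T .
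\]
By Lemma~\ref{l:loc} and \eqref{e:logmom}, $H(T)\to H_\TT(T)\ge hT$. Let
$n\to\infty$, then $T\to\infty$, then $\epsilon\to0$.
\end{proof}

\subsection{Smoothness after the entropic time}
The control of heat kernel differences by entropy increments goes back to
\cite{KV}; see \cite{BDKY} for random environments and \cite{Oz} for a use
in proving cutoff. Put
\[
\eta_{s,R}(x)=E_x\tv{P^s(x,\cdot)-P^{s-R}(X_R,\cdot)} .
\]

\begin{corollary}\label{c:flat}
Let $\tau>d/h$ and $s\in\{t-1,t\}$. For each fixed $R$,
$\E[\deg(0)\eta_{s,R}(0)]\to0$.
\end{corollary}

\begin{proof}
Let $\tau'<d/h$. Proposition~\ref{p:low} at time $\lfloor\tau'\log n\rfloor$,
concavity and the bound $H\le d\log n$ give
\[
\limsup\,\big(H(s)-H(s-R)\big)\le R\,\frac{d-h\tau'}{\tau-\tau'} .
\]
The right side tends to $0$ as $\tau'\uparrow d/h$. By \eqref{e:MI} and
Pinsker's inequality, $2(\bE\,\eta_{s,R}(X_0))^2\le H(s)-H(s-R)$.
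\end{proof}

\begin{proposition}[Deleting a Long Edge]\label{p:del}
If $\tau>d/h$ then
\[
\E\sum_vJ(v)\tv{P^t(0,\cdot)-P^{t-1}(v,\cdot)}\to0 .
\]
\end{proposition}

\begin{proof}
Let $v$ have law $J$ and be independent of $G$. Let $G^+$ and $G^-$ be $G$
with the edge $\{0,v\}$ inserted and deleted, and decorate other objects
likewise. Then $G^-=G$ with probability $1-o(1)$. By independence of the
edges, for every $\Phi\ge0$,
\[
\E\,\Phi(G^+,v)\le C\,\E\sum_{u\sim0}\Phi(G,u),
\]
the sum being over the neighbors of $0$ in $G$. So Corollary~\ref{c:flat}
gives, for $s\in\{t-1,t\}$ and fixed $R$,
\begin{equation}\label{e:plus}
\E\,\eta^+_{s,R}(0)\to0,\qquad
\E\tv{P_+^t(0,\cdot)-P_+^{t-1}(v,\cdot)}\to0 .
\end{equation}

We have $P_-^s(0,\cdot)=E_0^-P_-^{s-R}(X_R,\cdot)$. Each path of $R$ steps
in $G^-$ is at most $2^R$ times as likely there as in $G^+$. Moreover the
walks on the two graphs agree until they hit $\{0,v\}$. Comparing both
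kernels with $P_+^{s-R}(X_R,\cdot)$, we get
\[
\tv{P_+^s(0,\cdot)-P_-^s(0,\cdot)}\le2^R\eta^+_{s,R}(0)
+P_0^-\big(X_i\in\{0,v\}\text{ for some }R\le i\le s\big).
\]
In the last term we may replace $G^-$ by $G$ at a cost $o(1)$ in
expectation. A visit to $v$ then has probability at most
$(s+1)\max J=o(1)$, and a late return to $0$ is controlled by
Lemma~\ref{l:ret}. Letting $n\to\infty$ and then $R\to\infty$ shows that the
left side tends to $0$ in mean. By translation invariance and the symmetry
of $J$, the same holds for the walks started at $v$. Combine these two
facts with the second limit in \eqref{e:plus}.
\end{proof}

\section{Proof of Theorem \ref{T:typ}}\label{S:typ}

Suppose first that $\tau<d/h$, and choose $\epsilon$ with
$(h+\epsilon)\tau<d$. The set $A=\{y:P^t(0,y)\ge e^{-(h+\epsilon)t}\}$ has
at most $n^{(h+\epsilon)\tau}$ elements, so $\pi(A)\to0$. By
Lemma~\ref{l:up} and \eqref{e:meas}, $P^t(0,A)\to1$. Thus $\dd_0(t)\to1$.

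Now let $\tau>d/h$. Define
\[
\mu(x)=\frac{\deg(x)}{ND},\qquad k(x,y)=\frac{P^t(x,y)}{\mu(y)},\qquad
\|u\|_*=\E\sum_{x,y}\mu(x)\mu(y)|u(x,y)| .
\]
The kernel $k$ is symmetric. Let $\Pi_1,\Pi_2$ denote $\mu$-weighted
averaging over boxes in the first and second variable. Both are
contractions for $\|\cdot\|_*$.

Let $b_x$ be the total variation distance between $P^t(x,\cdot)$ and
$\sum_vJ(v-x)P^{t-1}(v,\cdot)$. Proposition~\ref{p:del} and Cauchy--Schwarz
give $\E\sum_x\mu(x)b_x\to0$. If $x,x'$ lie in one box then by \eqref{e:J},
\[
\sum_y\mu(y)|k(x,y)-k(x',y)|\le2b_x+2b_{x'}+o(1).
\]
Hence $\|k-\Pi_1k\|_*\to0$. By symmetry $\|k-\Pi_2k\|_*\to0$, and so
\begin{equation}\label{e:box}
\|k-\Pi_1\Pi_2k\|_*\to0 .
\end{equation}

On $B\times B'$ the function $\Pi_1\Pi_2k$ equals $Q(B,B')/(\mu(B)\mu(B'))$,
where $Q(B,B')=\sum_{x\in B}\mu(x)P^t(x,B')$. Lemma~\ref{l:conc} applies to
$NQ(B,B')/|B|$. As there are at most $n^{d/4}$ boxes,
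\[
\sum_{B,B'}\E\big|Q(B,B')-\E Q(B,B')\big|\le(\log n)^Cn^{d/4-3d/8}\to0 .
\]
Since $\E Q(B,B')=\bP(X_0\in B,X_t\in B')$, Proposition~\ref{p:ann} yields
\begin{equation}\label{e:Q}
\sum_{B,B'}\E|Q(B,B')-q(B,B')|\to0 .
\end{equation}

Let $k_0(x,y)=NF(y-x)$, and let $\bar k_0=N^2q(B,B')/(|B||B'|)$ be its
unweighted average on $B\times B'$. We have $N\mu(B)/|B|\to1$ in $L^2$,
uniformly in $B$. So \eqref{e:Q} gives $\|\Pi_1\Pi_2k-\bar k_0\|_*\to0$.
Also $\E\mu(x)\mu(y)\le CN^{-2}$, so $\|\bar k_0-k_0\|_*\to0$ by continuity
of translations in $L^1$. With \eqref{e:box} we conclude that
$\|k-k_0\|_*\to0$. By translation invariance and $\deg\ge2d$, this proves
\eqref{e:llt}.

Finally $\pi=\mu/\mu(V)$ and $\mu(V)\to1$. Therefore
\[
2\dd_0(t)-\sum_y\frac{\deg(y)}D\Big|F(y)-\frac1N\Big|\to0 .
\]
The sum has mean tending to $2\psi(\tau)$. Its variance is at most
$C\sum_y|F(y)-1/N|^2$, which tends to $0$ because $\max F\to0$. \qed

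\section{Ergodic Theory}\label{S:erg}

\begin{proof}[Proof of Lemma~\ref{l:loc}]
Run the construction of Proposition~\ref{p:coup} with $L=0$, opening the
vertices in breadth first order. The cover is now $\TT$, with a parameter
$\rho\to\lambda$. The number of vertices in a ball is tight, and each pair
collides with probability $O(1/\log n)$ by \eqref{e:p}. Each label has
length at least $n^{1-\delta}$ with probability tending to $\delta_*$. This
proves convergence of the balls, and the degree bias passes to the limit by
uniform integrability. (Compare \cite{AIS} for Kleinberg's original model.)

As a local limit of finite graphs, the marked graph $\TT$ is unimodular. We
use the following result of Aldous and Lyons \cite[Section 4]{AL}. On a
unimodular random network of finite mean degree, biased by the degree of
the root, the walk is stationary and reversible, and it is ergodic provided
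that every event invariant under change of root is trivial. In our case
such an event is a translation invariant event for the i.i.d.\ family of
graphs hanging from the vertices of the first copy of $\Z^d$. It is
therefore trivial.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:erg}]
By the ergodic theorem, for large $M$ the average of $\Phi_i$ over $i<M$ is
within $\epsilon$ of $\bE_\TT\Phi$ in $L^1(\bP_\TT)$. This average is a
local function. By Lemma~\ref{l:loc} and uniform integrability, it is
within $2\epsilon$ of $\bE_\TT\Phi$ in $L^1(\bP)$ for large $n$. Split
$[0,t)$ into blocks of length $M$ and use stationarity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:const}]
Send a unit flow from the root along the first coordinate axis until two
added edges have been met. Send half of the flow through each, and repeat
in the two new copies of $\Z^d$. Generation $j$ has $2^j$ copies, each
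carrying flow $2^{-j}$ for a distance of bounded mean. Thus
$\E\RR\le C\sum_j2^{-j}<\infty$, and $\TT$ is transient.

Step $0$ crosses an added edge $e$ with probability
$(1-\theta)\lambda/(2d+\lambda)$. Given this, the graph consists of two
independent unbiased copies of $\TT$ whose roots are joined by $e$, by the
Palm formula for the Poisson law. Let $\RR$ and $\RR'$ be their
resistances, the first on the side of $X_0$. The past and the future of the
path are independent given the graph. By the series and parallel laws:
\begin{itemize}
\item the past avoids $e$ with probability $1/(1+\RR)$;
\item the future avoids $e$ with probability $1/(1+\RR')$;
\item the future ends on the side of $X_1$ with probability
$(1+\RR)/(1+\RR+\RR')$.
\end{itemize}
The first and third items give $\kappa$. The first two give $\kappa_1>0$.

Clearly $h\le H_\TT(1)<\infty$. Every added edge crossed exactly once, at a
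time in $[0,t)$, separates $X_0$ from $X_t$. So
$\bE_\TT\operatorname{dist}(X_0,X_t)\ge\kappa_1t$. The Carne--Varopoulos
bound \cite[Chapter 13]{LP} states that
\[
P^t(x,y)\le2\sqrt{\deg(y)/\deg(x)}\,e^{-\operatorname{dist}(x,y)^2/2t}.
\]
With stationarity and Jensen's inequality it gives $h\ge\kappa_1^2/2$.
\end{proof}

\section{Bounds on Rare Events}\label{S:rare}

\begin{proof}[Proof of Lemma~\ref{l:ret}]
Take $\delta=1/2$. By \eqref{e:meas} and Proposition~\ref{p:coup} we may
work with the unbiased walk on $\CC$, started at the root $o$. Let
$\RR_\infty$ be the resistance from $o$ to infinity in $\CC$. The flow used
above, now following long edges, shows that $\E\RR_\infty\le C$ uniformly
in $n$.

Ground the vertices of level $\ell$, together with infinity. Let $i$ be the
unit current from $o$ and $\RR_\ell\le\RR_\infty$ its energy. Write
$\mathcal L_j$ for the set of long edges entering level $j$. For
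$e\in\mathcal L_j$ with $j\le\ell$, the current $i(e)$ is the probability
that the walk, stopped at level $\ell$, ends beyond $e$. It is thus
nonnegative and at least the sum of $i$ over the edges of $\mathcal L_\ell$
descending from $e$. Consequently
\[
\ell\sum_{e\in\mathcal L_\ell}i(e)^2
\le\sum_{j\le\ell}\sum_{e\in\mathcal L_j}i(e)^2\le\RR_\infty .
\]
The graphs beyond the edges of $\mathcal L_\ell$ are copies of $\CC$,
independent of $i$. Continue $i$ to infinity by their unit currents.
Thomson's principle gives
\[
\E(\RR_\infty-\RR_\ell)\le\E\RR_\infty\cdot
\E\sum_{e\in\mathcal L_\ell}i(e)^2\le C/\ell .
\]
The expected number of arrivals at $o$ after the first visit to level
$\ell$ is $\deg(o)(\RR_\infty-\RR_\ell)$. Since $\deg(o)$ is tight, the
probability of such an arrival tends to $0$ as $\ell\to\infty$, uniformly
in $n$.

It remains to see that the time to reach level $\ell$ is tight. The walk
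has reached this level once it has crossed $2\ell$ distinct long edges in
consecutive steps. On $\TT$ this eventually happens, by ergodicity. By
Lemma~\ref{l:loc} and Proposition~\ref{p:coup}, it happens on $\CC$ before
time $R$ with probability close to one when $R$ and then $n$ are large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:conc}]
Let $\alpha_v=|B|^{-1}\sum_{x\in B}P_x(\sigma_v\le s)$. By \eqref{e:hit},
$\sum_v\alpha_v^2\le(s+1)^2\Delta/|B|$. The Efron--Stein inequality gives
\[
\operatorname{Var}\Phi\le C\sum_{u,v}p(u-v)\,
\E\big[\Delta^2(\alpha_u+\alpha_v+1/N)^2\big]
\le C(s+1)^2\,\E\Delta^3/|B| .
\]
As $\E\Delta^3\le C\log^3n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:exit}]
There are at most $4^j$ rooted plane trees with $j$ vertices. So the
expected number of subtrees of $G$ with at most $A\log n$ vertices is at
most $\sum_{j\le A\log n}N(4D)^j\le n^C$. Given that such a tree is present,
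the number of other added edges among its vertices is a sum of independent
indicators with mean at most $C\log\log n$. It exceeds
$a=C_1\log n/\log\log n$ with probability at most
$(C\log\log n/a)^a=n^{-C_1+o(1)}$. For large $C_1$, then, with high
probability every $W$ as in the lemma has a spanning tree which omits at
most $a$ added edges inside $W$.

Fix such a $W$ and $x\in W$. Let $g\ge0$ vanish off $W$ and satisfy
$\sum_{z\sim y}(g(y)-g(z))=\one\{y=x\}$ on $W$. Then
\[
(1-\theta)E_x\sigma_{W^c}=\sum_y\deg(y)g(y)
=\sum_{\text{edges }yz}(g(y)+g(z)).
\]
If $\EE$ is the Dirichlet form with unit conductances, then
$\EE(g,u)=u(x)$ for every $u$ vanishing off $W$.

We estimate $g$ by a level set argument, as in \cite{BK}. Order its values
as $g_1\ge g_2\ge\cdots$. For $j\le|W|$ put $b=g_j-g_{2j}$ and
$u=\min\{(g-g_{2j})_+,b\}$. Then $\EE(u,u)\le\EE(g,u)\le b$. For $0<s<b$
the set $\{u>s\}$ has between $j$ and $2j$ elements. The isoperimetric
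inequality of $\Z^d$ therefore shows that the sum of $|\nabla u|$ over
lattice edges is at least $cj^{1-1/d}b$. At most $4dj$ lattice edges
contribute, so Cauchy--Schwarz gives $b\le Cj^{2/d-1}$. Summing over dyadic
$j$, and using $d\ge3$,
\[
\max g\le C,\qquad\sum_yg(y)\le C|W|^{2/d}.
\]

Now split the sum over edges into four parts. Lattice edges contribute
$2d\sum g$. Added edges leaving $W$ contribute at most the total current,
which is $1$. Assigning each edge of the spanning tree to its endpoint
further from $x$, the tree contributes at most
$2\sum g+(|W|\EE(g,g))^{1/2}$, and $\EE(g,g)=g(x)\le C$. The remaining
edges contribute at most $2a\max g$. The total is $O(\log n/\log\log n)$.
\end{proof}

\section{Proof of Theorems \ref{T:crit} and \ref{T:cut}}\label{S:worst}

Let $d\ge3$, $\tau>d/h$ and $0<\gamma<1/30$, and put
\[
\GG=\{y:\dd_y(t)\le\psi(\tau)+30\gamma\}.
\]

\begin{proposition}\label{p:hit}
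With probability tending to one,
$\max_xE_x\sigma_\GG\le C\log n/\log\log n$.
\end{proposition}

The theorems follow at once. Since $\dd_y$ is nonincreasing, the strong
Markov property gives
\[
\max_x\dd_x(t+\lfloor\epsilon\log n\rfloor)\le\psi(\tau)+30\gamma+o(1)
\]
for every $\epsilon>0$. As $\psi$ is continuous and $\gamma,\epsilon$ are
arbitrary, this is the required upper bound. The lower bound is
Theorem~\ref{T:typ}. The statements on $\tmix$ follow from the monotonicity
of $\psi$, which vanishes identically when $r<d$.

\subsection{Most long edges land well}
For an integer $R$ define
\[
\Phi_y(G)=E_y\big(\dd_{X_R}(t)-\psi(\tau)\big)_+
+P_y(X_i=y\text{ for some }R\le i\le R+t).
\]
By Theorem~\ref{T:typ}, stationarity, Lemma~\ref{l:ret} and
\eqref{e:meas}, we can fix $R$ so that $\E\Phi_y\le\gamma$ for large $n$.

Suppose two graphs differ in $j$ edges, all with both endpoints in a set
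$A$. Their walks agree until $\sigma_A$ and their stationary laws differ by
at most $Cj/N$. Hence
\begin{equation}\label{e:stab}
\begin{aligned}
|\dd_y(t)-\dd'_y(t)|&\le P_y(\sigma_A\le t)+Cj/N,\\
|\Phi_y-\Phi_y'|&\le3P_y(\sigma_A\le t+R)+Cj/N .
\end{aligned}
\end{equation}
So Lemma~\ref{l:conc} applies to box averages of $\Phi_y$. By Chebyshev's
inequality, with high probability all of the at most $n^{d/4}$ averages are
below $3\gamma/2$. By \eqref{e:J}, each $J(\cdot-x)$ is within $o(1)$ of a
mixture of uniform laws on boxes. Therefore the event
\[
\NN=\Big\{\Delta\le\log n,\quad
\sum_yJ(y-x)\Phi_y\le2\gamma\text{ for all }x\Big\}
\]
has probability tending to one.

\subsection{Useful cells}
We coarse grain at a fixed scale and count connected sets, in the manner of
\cite{ABL,DGGJV}. Take a product partition of $V$ into \emph{cells} with
sides in $[m,2m]$. The constants $m$ and $A_1$ will be chosen below. Put
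\[
\Delta_0=2d+8(A_1+1),\qquad T_0=2dm+1+R,\qquad
c_0=2^{-R-1}\Big(\frac{1-\theta}{\Delta_0}\Big)^{2dm+1}.
\]
A cell is \emph{useful} if $P_x(\sigma_\GG\le T_0)\ge c_0$ for all its
vertices $x$. Two cells are adjacent if an edge of $G$ joins them.

\begin{claim}\label{cl:cells}
Let $w=\lceil2d\log n\rceil$. For suitable $m$ and $A_1$, with probability
tending to one every connected set of $w$ cells contains a useful cell.
\end{claim}

\begin{proof}
A connected set of $w$ cells has a \emph{witness}. This is a spanning tree
each of whose links is either a lattice adjacency of cells or a specified
added edge. The sum, over all possible witnesses, of the probability that
the specified edges are present is at most $N(4M_0)^w$, where
$M_0=2d+2\lambda(2m)^d$. Fix a witness, condition on its edges, and let $U$
be the union of its cells.

Call an edge \emph{outer} if it has length at least $n^{7/8}$ and exactly
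one endpoint in $U$. The other endpoint is its \emph{landing point}. Let
$G^0$ be $G$ without the outer edges. These edges are independent of $G^0$
and of the conditioning. Let $A$ consist of $U$ and the landing points, and
put
\[
\Phi^0_y=\Phi_y(G^0)+P^0_y(\sigma_U\le t+R),
\]
where the superscript $0$ refers to $G^0$. On $\NN$ we have
$|A|\le C\log^2n$. So by \eqref{e:stab}, \eqref{e:hit} and \eqref{e:J}, for
large $n$ the event $\NN$ implies the event
\[
\NN^0=\Big\{\Delta(G^0)\le\log n,\quad
\sum_yJ(y-x)\Phi^0_y\le3\gamma\text{ for all }x\Big\},
\]
which depends only on $G^0$. Call $y$ \emph{favorable} if
$\Phi_y^0\le6\gamma$. On $\NN^0$ the favorable vertices lie outside $U$ and
carry at least half of the mass of every $J(\cdot-x)$.

Call $y,y'$ \emph{related} if the walk on $G^0$ from one of them visits the
other by time $t+R$ with probability at least $(\log n)^{-3}$. Every vertex
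is related to itself, and on $\NN^0$ to at most $(\log n)^6$ vertices, by
\eqref{e:hit}. An outer edge is \emph{crowded} if its landing point is
related to that of another outer edge. We bound three bad events.

\emph{(i) More than $A_1w$ added edges outside the witness meet $U$.} Their
number has mean at most $M_0w$. If $A_1\ge e^2M_0$, this event has
probability at most $e^{-A_1w}$.

\emph{(ii) At least $w/4$ of the cells have no outer edge with a favorable
landing point.} Given $G^0\in\NN^0$, the cells behave independently and
each fails with probability at most $e^{-\lambda m^d/18}$. So this event
has probability at most $2^we^{-\lambda m^dw/72}$.

\emph{(iii) At least $w/4$ outer edges are crowded.} Put
$f=\lceil w/8\rceil$. List the crowded edges one component of the relation
at a time, each edge after the first in its component being related to an
earlier one. Stop after $f$ edges of the latter kind. The list then has at
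most $f$ further edges. Given $G^0\in\NN^0$, the expected number of such
lists is at most
\[
2^{2f+1}\,(M_0w)^f\,\big(2f(\log n)^6\,|U|\,Cn^{-7d/8}\big)^f\le n^{-w/16}.
\]

Choose $m$ and then $A_1$ so large that each of the three bounds is at most
$(4eM_0)^{-w}$ for large $n$. Summing over witnesses, the probability that
$\NN$ holds and some witness suffers a bad event is at most
$3Ne^{-w}\to0$.

Suppose that none of (i)--(iii) occurs. By (i), at most $w/4$ of the cells
contain a vertex of degree above $\Delta_0$. So some cell has all degrees at
most $\Delta_0$ and has an uncrowded outer edge with a favorable landing
point $y$. We check that this cell is useful. From any of its vertices the
walk reaches $y$ within $2dm+1$ steps with probability at least
$((1-\theta)/\Delta_0)^{2dm+1}$.

Let $A'=A\setminus\{y\}$. There are at most $A_1w$ landing points and the
others are unrelated to $y$. Hence
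$P^0_y(\sigma_{A'}\le t+R)\le P^0_y(\sigma_U\le t+R)+o(1)$. For the walk on
$G^0$ from $y$, put
\[
Z=\big(\dd^0_{X_R}(t)-\psi(\tau)\big)_++P^0_{X_R}(\sigma_A\le t)
+\one\{\sigma_{A'}\le R\}.
\]
Then $E_y^0Z\le2\Phi^0_y+o(1)\le13\gamma$. So $Z\le26\gamma<1$ with
probability at least $1/2$. In that case the path avoids $A'$ up to time
$R$, and $X_R\in\GG$ by \eqref{e:stab}. The vertex $y$ has exactly one more
edge in $G$ than in $G^0$. So each such path is at least $2^{-R}$ times as
likely in $G$ as in $G^0$, and the cell is useful.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:hit}]
By Claim~\ref{cl:cells}, with high probability the vertices in cells that
are not useful form connected components of size at most
$(2m)^dw=O(\log n)$. By Lemma~\ref{l:exit}, from any vertex the walk
reaches a useful cell in expected time $O(\log n/\log\log n)$. From there
it hits $\GG$ within $T_0$ steps with probability at least $c_0$. Repeating
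the attempt until it succeeds proves the proposition.
\end{proof}

\end{document}
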